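\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}
\newcommand{\M}{\mathbb{M}}
\newcommand{\eop}{\hspace*{\fill} $\Box$\medskip}

\begin{document}
\begin{center}
{\Large A short classification of Malcev bialgebra structures on the simple non-Lie Malcev algebra}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short, computer-free proof of Goncharov's classification of the Malcev bialgebra structures on the seven-dimensional simple Malcev algebra. We also show that the structure with a semisimple Drinfeld double is unique up to an automorphism and a scalar factor.
\end{abstract}
\vspace{6pt}

Drinfeld \cite{Dr} introduced Lie bialgebras in connection with the classical Yang-Baxter equation, and characterized them by the property that their double is a Lie algebra. Zhelyabin \cite{Zh97} took this property as the definition of a bialgebra in an arbitrary variety. For simple complex Lie algebras, the theory rests on the work of Belavin and Drinfeld \cite{BD}, on the operator form of the Yang-Baxter equation due to Semenov-Tian-Shansky \cite{STS}, and on Stolin's description of the doubles \cite{St}.

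Malcev bialgebras were studied by Vershinin \cite{Ve}. Goncharov \cite{G12} classified them on the simple non-Lie Malcev algebra $\M$ over an algebraically closed field of characteristic other than 2 and 3. If the double has a non-zero radical, the structure comes from a symplectic subalgebra of one of three types. If the double is semisimple, it comes from a member of an explicit five-parameter family of tensors. The proof in \cite{G12} uses a general criterion for coboundary bialgebras, earlier classifications of subalgebras of $\M$, and calculations in GAP that exclude two of the three possible ranks of the tensor.

We know of no other proof of this classification. It is quoted in \cite{G17}, where bialgebras with a semisimple double are related to Rota-Baxter operators. Operator forms of the Yang-Baxter equation on Malcev algebras are developed in \cite{HMNS,RZ}. Rota-Baxter operators of non-zero weight for the Cayley-Dickson product itself are described in \cite{Pa}.

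In this work, we prove the whole classification (Theorems 1 and 2) by linear algebra. As in \cite{G12}, the starting point is Kuzmin's theorem on simple Malcev algebras; no other classification result is used. The problem reduces to one quadratic equation for a skew operator $T$ on $\M$. The main new step is Lemma 6. In the semisimple case the kernel of $T$ is spanned by a non-isotropic element $h$, and a parity argument shows that $T$ commutes with multiplication by $h$. This determines $T$ without any discussion of its possible ranks. It also shows that a change of basis removes all five parameters of Goncharov's family.

The reduction in \S 2 follows the known pattern for Lie algebras \cite{STS,St,MSZ}. The dimension count for ideals of the double is due to Zhelyabin (see \cite[Lemma 2]{G12}), and a general tensor factorization theorem for Malcev algebras containing $\M$ is proved in \cite{LS}. The passage to symplectic forms in \S 4 and the subalgebras $(T\pm1)\M$ in \S 5 go back to \cite{BD,STS}. We prove everything that we need from these sources.

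\begin{center}
{\bf \S 1. Definitions and preliminaries}
\end{center}

Throughout, $F$ is an algebraically closed field of characteristic other than 2 and 3, and all spaces are finite-dimensional over $F$. We write $a\wedge b=a\otimes b-b\otimes a$, and $\langle a,b,\dots\rangle$ denotes a linear span.

A \emph{Malcev algebra} is an anticommutative algebra with the identity
$$((ab)c)d+((bc)d)a+((cd)a)b+((da)b)c=(ac)(bd).$$
This identity is multilinear, so it survives tensoring with a commutative associative algebra.

Let $A$ be an algebra with a \emph{comultiplication}, that is, a linear map $\Delta:A\to A\otimes A$. Then $A^*$ is an algebra under $(fg)(a)=(f\otimes g)(\Delta(a))$. The \emph{Drinfeld double} $D(A)$ is the space $A\oplus A^*$ with the unique product for which $A$ and $A^*$ are subalgebras and the symmetric form
$$Q(a+f,b+g)=f(b)+g(a)$$
is associative, i.e., $Q(uv,w)=Q(u,vw)$.

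\medskip
{\bf Definition.} The pair $(A,\Delta)$ is a \emph{Malcev bialgebra} if $D(A)$ is a Malcev algebra.
\medskip

A tensor $r=\sum_i a_i\otimes b_i\in A\otimes A$ defines the comultiplication
$$\Delta_r(a)=\sum_i (a_ia\otimes b_i-a_i\otimes ab_i).$$
The \emph{classical Yang-Baxter equation} for $r$ is
\begin{equation}\label{YB}
\sum_{i,j}(a_ia_j\otimes b_i\otimes b_j+a_i\otimes a_j\otimes b_ib_j-a_i\otimes a_jb_i\otimes b_j)=0.
\end{equation}

By Kuzmin's theorem \cite{Ku68,Ku89}, every finite-dimensional simple non-Lie Malcev algebra over $F$ is isomorphic to the seven-dimensional algebra $\M$ with basis $h,x,x',y,y',z,z'$ and products
$$hx=2x,\quad hx'=-2x',\quad xx'=h,\quad xy=2z',\quad x'y'=-2z.$$
The products obtained from these by permuting the letters $x,y,z$ cyclically, or by anticommutativity, are also included; all others are zero. Any basis with this table is called \emph{standard}. The span $M(4)=\langle h,x,y',z\rangle$ is a subalgebra.

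Define a non-degenerate symmetric form on $\M$ by $(h,h)=2$ and $(x,x')=(y,y')=(z,z')=1$, the other pairs of basis elements being orthogonal. The trilinear form $\varphi(a,b,c)=(ab,c)$ is alternating. Up to the order of the arguments, its non-zero values on the basis are
$$\varphi(h,x,x')=\varphi(h,y,y')=\varphi(h,z,z')=\varphi(x,y,z)=2,\qquad \varphi(x',y',z')=-2.$$
The space $F1\oplus\M$ with the product $a\cdot b=2(a,b)1+ab$ is the split Cayley-Dickson algebra. Its left alternative law, which can also be checked from the table, reads
\begin{equation}\label{alt}
a(ab)=2(a,a)b-2(a,b)a.
\end{equation}
In particular, the form does not depend on the choice of a standard basis. An operator $T$ on $\M$ is \emph{skew} if $(Ta,b)=-(a,Tb)$.

\begin{center}
{\bf \S 2. Coboundary Malcev bialgebras in operator form}
\end{center}

We use the form to identify $\M^*$ with $\M$, and to identify a tensor $r=\sum a_i\otimes b_i$ with the operator $\hat r:c\mapsto\sum (b_i,c)a_i$. Skew-symmetric tensors correspond to skew operators. For a skew operator $T$ and $\kappa\in F$, put
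$$a\circ b=(Ta)b+a(Tb)$$
and consider the modified Yang-Baxter equation
\begin{equation}\label{mYB}
(Ta)(Tb)+\kappa^2ab=T(a\circ b)\qquad(a,b\in\M).
\end{equation}
Pairing with $c$, we see that \eqref{mYB} is equivalent to the vanishing of the alternating trilinear form
$$C(a,b,c)=\varphi(a,Tb,Tc)+\varphi(Ta,b,Tc)+\varphi(Ta,Tb,c)+\kappa^2\varphi(a,b,c).$$

{\bf Lemma 1.} Let $\hat r=T+\kappa$ with $T$ skew. Then the product dual to $\Delta_r$ is $\circ$, and it determines $T$. The tensor $r$ satisfies \eqref{YB} if and only if \eqref{mYB} holds.

\textsc{Proof.} Put $R=\hat r$. Its adjoint is $R^*=\kappa-T$, and $R^*a=\sum(a_i,a)b_i$. Pairing $\Delta_r(c)$ with $a\otimes b$ gives
$$\varphi(a,Rb,c)-\varphi(R^*a,b,c)=(a\circ b,c).$$
If $\circ$ is zero, then any two of $\varphi(Ta,b,c)$, $\varphi(a,Tb,c)$, $\varphi(a,b,Tc)$ have sum zero. So all three vanish, and $T=0$. By linearity, $\circ$ determines $T$. Finally, pairing the left side of \eqref{YB} with $a\otimes b\otimes c$ gives
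$$\varphi(a,Rb,Rc)+\varphi(R^*a,R^*b,c)-\varphi(R^*a,b,Rc),$$
which expands to $C(a,b,c)$. \eop

{\bf Lemma 2.} The pair $(\M,\Delta)$ is a Malcev bialgebra if and only if $\Delta=\Delta_r$, where $\hat r=T+\kappa$, the operator $T$ is skew, and \eqref{mYB} holds. In this case
$$D(\M)\cong D_\kappa:=\M\otimes F[t]/(t^2-\kappa^2).$$
Thus $D(\M)\cong\M\oplus\M$ for $\kappa\ne0$, while for $\kappa=0$ the double has the radical $t\M$, whose square is zero.

\textsc{Proof.} The Malcev algebra $D_\kappa=\M\oplus t\M$ carries the associative form
$$Q_\kappa(a+tb,c+td)=(a,d)+(b,c).$$
The totally isotropic complements of $\M$ are exactly the graphs $W_T=\{ta+Ta\mid a\in\M\}$ of skew operators $T$. We have $Q_\kappa(ta+Ta,b)=(a,b)$ and
$$(ta+Ta)(tb+Tb)=t(a\circ b)+(Ta)(Tb)+\kappa^2ab.$$
Hence $W_T$ is a subalgebra if and only if \eqref{mYB} holds, and then its product is $\circ$. By Lemma 1, $D_\kappa=\M\oplus W_T$ is then the double of $(\M,\Delta_r)$. This proves sufficiency. For necessity, it is enough to identify $(D(\M),Q)$ with some $(D_\kappa,Q_\kappa)$ by an isomorphism fixing $\M$, since $\M^*$ then becomes a subalgebra $W_T$.

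Let $D=D(\M)$ be a Malcev algebra. It is non-Lie and has dimension 14, so by Kuzmin's theorem it has an ideal $I\ne0,D$. Then $I^\perp$ is also such an ideal, and $II^\perp=0$ because $Q(II^\perp,D)=Q(I,I^\perp D)=0$. If $I\supseteq\M$, then $I^\perp$ is a non-zero subspace of $\M^\perp=\M$ annihilated by $\M$, which is impossible. As $\M$ is simple, $I\cap\M=0$, and likewise $I^\perp\cap\M=0$. Since $\dim I+\dim I^\perp=14$, we get $D=\M\oplus I$.

Now $Q$ pairs $I$ with $\M$ non-degenerately. Define a linear bijection $j:\M\to I$ by $Q(j(a),b)=(a,b)$. Associativity of the two forms gives $j(a)b=j(ab)=aj(b)$, so $Q(j(a),j(b))$ is a symmetric associative form on $\M$. For some $\kappa\in F$ the form $Q(j(a),j(b))-2\kappa(a,b)$ is degenerate. Its radical is an ideal of $\M$, so this form is zero. Therefore
$$Q(j(a)j(b),c)=Q(j(a),j(bc))=2\kappa(ab,c),$$
that is, $j(a)j(b)=2\kappa j(ab)$. Put $ta=j(a)-\kappa a$. Then
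$$(ta)b=t(ab),\quad (ta)(tb)=\kappa^2ab,\quad Q(ta,b)=(a,b),\quad Q(ta,tb)=0,$$
as required. \eop

\begin{center}
{\bf \S 3. Standard bases and a family of solutions}
\end{center}

Let $h\in\M$ be \emph{any} element with $(h,h)=2$, and put $V_\pm=\{a\mid ha=\pm2a\}$. By \eqref{alt}, multiplication by $h$ has kernel $Fh$, and its square on $h^\perp$ is 4. So $\M=Fh\oplus V_+\oplus V_-$. This multiplication is skew, so $V_+$ and $V_-$ are totally isotropic. They are therefore dual to each other and three-dimensional. Replacing $h$ by $-h$ interchanges them. The next lemma is a form of the classical Peirce decomposition.

\medskip
{\bf Lemma 3.} Let $x,y,z$ be a basis of $V_+$. After rescaling $y$, the elements $h,x,y,z$ and $x'=\frac12yz$, $y'=\frac12zx$, $z'=\frac12xy$ form a standard basis. In particular, each of $V_+$ and $V_-$ generates $\M$.

\textsc{Proof.} The linearization of \eqref{alt} is
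\begin{equation}\label{lin}
a(cb)+c(ab)=4(a,c)b-2(a,b)c-2(c,b)a.
\end{equation}
For $c=h$ and $a,b\in h^\perp$ it gives $h(ab)=-a(hb)-2(a,b)h$. Hence $V_+V_+\subseteq V_-$. For $a\in V_+$ and $b\in V_-$, adding the same equality with $a,b$ interchanged gives $ab=(a,b)h$. Now \eqref{lin} yields
\begin{equation}\label{triple}
c(ab)=4(a,c)b-4(b,c)a\qquad(a,b\in V_+,\ c\in V_-).
\end{equation}
Thus $zx$ is a non-zero element of $V_-$. It is orthogonal to $x$ and $z$, and so not to $y$. Rescale $y$ so that $\varphi(x,y,z)=2$. Then $x',y',z'$ is the basis of $V_-$ dual to $x,y,z$, which gives the products in $V_+V_-$. By \eqref{triple}, $x'y'=\frac12x'(zx)=-2z$, and similarly for the cyclic permutations. \eop

Given a standard basis and scalars $\alpha,\beta,\gamma,\delta,\mu$, consider the tensors from \cite{G12}:
\begin{align}
r_0&=h\wedge(\alpha x+\beta y'+\gamma z)+\delta\,x\wedge y'-2\beta\,x\wedge z+\mu\,y'\wedge z,\label{r0}\\
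r_1&=\tfrac14h\otimes h+x\otimes x'+y'\otimes y+z\otimes z'.\label{r1}
\end{align}

{\bf Lemma 4.} Let $r=r_0+2\kappa r_1$ with $\kappa\in F$. Then $T=\hat r-\kappa$ is skew and satisfies \eqref{mYB}.

\textsc{Proof.} The operator $\hat r_1-\frac12$ kills $h$, equals $\frac12$ on $x,y',z$ and equals $-\frac12$ on $x',y,z'$. So $T$ is skew, $T=\kappa$ on $M(4)^\perp=\langle x,y',z\rangle$, and
\begin{align*}
Th&=-2(\alpha x+\beta y'+\gamma z), & Tx'&=-\kappa x'+\alpha h-\delta y'+2\beta z,\\
Ty&=-\kappa y+\beta h+\delta x-\mu z, & Tz'&=-\kappa z'+\gamma h+\mu y'-2\beta x.
\end{align*}
The image of $\hat r$ lies in the subalgebra $M(4)$. Hence $C(a,b,c)=\varphi(\hat ra,\hat rb,c)=0$ for $c\in M(4)^\perp$. It remains to evaluate $C$ on the four triples from $h,x',y,z'$. The form $\varphi$ vanishes on them, and the other three terms of $C$ are
$$
\begin{array}{c|ccc}
a,b,c&\varphi(a,Tb,Tc)&\varphi(Ta,b,Tc)&\varphi(Ta,Tb,c)\\ \hline
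h,x',y&0&-4\alpha\beta&4\alpha\beta\\
h,y,z'&0&-4\beta\gamma&4\beta\gamma\\
h,x',z'&-8\beta\kappa&4\beta\kappa-4\alpha\gamma&4\beta\kappa+4\alpha\gamma\\
x',y,z'&-4\beta^2-2\gamma\delta&8\beta^2+2\alpha\mu+2\gamma\delta&-4\beta^2-2\alpha\mu
\end{array}
$$
Every row has sum zero. \eop

\begin{center}
{\bf \S 4. Doubles with a non-zero radical}
\end{center}

A \emph{symplectic subalgebra} is a subalgebra $B$ together with a non-degenerate skew-symmetric form $\omega$ on $B$ for which the alternating form
$$d\omega(a,b,c)=\omega(ab,c)+\omega(bc,a)+\omega(ca,b)$$
is zero. Its dimension is necessarily even.

\medskip
{\bf Lemma 5.} In a suitable standard basis, a non-zero subalgebra $B\subseteq\M$ of even dimension is $\langle x,y'\rangle$, $\langle h,x\rangle$ or $M(4)$.

\textsc{Proof.} Suppose that $B$ contains an element $h$ with $(h,h)=2$. Then $B=Fh\oplus B_+\oplus B_-$, where $B_\pm=B\cap V_\pm$. Since $B\neq\M$, Lemma 3 gives $\dim B_\pm\le2$. The sum of these dimensions is odd. Changing the sign of $h$ if necessary, we may assume that they are $(1,0)$ or $(2,1)$. Choose a basis of $V_+$ so that $B_+=\langle x\rangle$ or $B_+=\langle x,z\rangle$, and apply Lemma 3. In the first case $B=\langle h,x\rangle$. In the second, $B$ contains $zx=2y'$, so $B=M(4)$.

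Otherwise $B$ is totally isotropic, and so it is two-dimensional. By \eqref{alt}, $a(ab)=0$ on $B$, which forces $B$ to be abelian. Take $0\ne x\in B$, choose $c$ with $(x,c)=1$, and put $h=xc$. Then $hx=2x$ by \eqref{alt}, and $(h,h)=(hx,c)=2$. By Lemma 3, $h$ and $x$ belong to a standard basis. The table shows that the annihilator of $x$ is $\langle x,y',z'\rangle$. Hence $B=\langle x,b\rangle$ with $b\in V_-$ and $(x,b)=0$. Choose $y,z$ anew so that also $(z,b)=0$. Then $Fb=Fy'$. \eop

{\bf Theorem 1.} The pair $(\M,\Delta)$ is a Malcev bialgebra whose double has a non-zero radical if and only if $\Delta=\Delta_r$ for a skew-symmetric solution $r$ of \eqref{YB}. These solutions are in bijection with the symplectic subalgebras $(B,\omega)$ of $\M$. The non-zero symplectic subalgebras are precisely those which, in some standard basis, have one of the following forms:
\begin{enumerate}
\item $B=\langle x,y'\rangle$, with any non-degenerate skew-symmetric $\omega$;
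\item $B=\langle h,x\rangle$, with any non-degenerate skew-symmetric $\omega$;
\item $B=M(4)$, with a non-degenerate skew-symmetric $\omega$ such that $\omega(y',h)=2\omega(x,z)$.
\end{enumerate}

\textsc{Proof.} The first assertion is the case $\kappa=0$ of Lemmas 1 and 2.

For a skew operator $T$ we have $\ker T=(T\M)^\perp$. So the formulas
$$B=T\M,\qquad \omega(p,Tb)=(p,b)\quad(p\in B,\ b\in\M)$$
give a bijection between skew operators and subspaces $B$ with a non-degenerate skew-symmetric form $\omega$. If \eqref{mYB} holds with $\kappa=0$, then $B$ is a subalgebra. Whenever $B$ is a subalgebra, $\omega((Ta)(Tb),Tc)=\varphi(Ta,Tb,c)$, and so $d\omega(Ta,Tb,Tc)=C(a,b,c)$. This proves the second assertion.

The possible subalgebras are given by Lemma 5. In dimension two, $d\omega$ is always zero. On $M(4)$ we have $d\omega(h,x,z)=4\omega(x,z)-2\omega(y',h)$, and $d\omega$ vanishes on the other three triples of basis elements. \eop

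\begin{center}
{\bf \S 5. Semisimple doubles}
\end{center}

{\bf Lemma 6.} Let $T$ be a skew operator satisfying \eqref{mYB} with $\kappa=1$. Then there are a standard basis and a sign $\varepsilon=\pm1$ such that $Th=0$, $T=\varepsilon$ on $x,y',z$, and $T=-\varepsilon$ on $x',y,z'$.

\textsc{Proof.} A skew operator in odd dimension is singular, so $K=\ker T^7$ is non-zero. The space $K^\perp=T^7\M$ meets $K$ trivially. Hence $K$ contains an element $h$ with $(h,h)=2$. By \eqref{mYB},
$$ab=T\big((Ta)b+a(Tb)\big)-(Ta)(Tb),$$
and induction on $m+n$ gives $(\ker T^m)(\ker T^n)=0$. Thus $hK=0$, so $K=Fh$ and $Th=0$. Consequently $T\M\subseteq h^\perp$, and \eqref{mYB} with $a=h$ becomes
\begin{equation}\label{key}
hb=T(h(Tb))\qquad(b\in\M).
\end{equation}

Let $V_\pm$ be the subspaces attached to $h$, and put
$$U=\{a\in V_+\mid Ta\in V_+\}.$$
Since $V_+^\perp\cap h^\perp=V_+$, the space $U$ is the radical of the skew-symmetric form $(Ta,b)$ on $V_+$. So \emph{its dimension is $1$ or $3$}. By \eqref{key}, $T^2a=a$ for $a\in U$. Hence one of the operators $T-1$, $T+1$ is singular. Both are then singular, because the adjoint of $T-1$ is $-(T+1)$.

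Let $\eta=\pm1$ and $N=\ker(T-\eta)\neq0$. We have $N\subseteq h^\perp$, and $hN\subseteq N$ by \eqref{key}. Therefore $N=(N\cap V_+)\oplus(N\cap V_-)$. The proper subspace $N^\perp=(T+\eta)\M$ is a subalgebra, since \eqref{mYB} can be written as
$$(Ta+\eta a)(Tb+\eta b)=(T+\eta)(a\circ b).$$
If $N\subseteq V_-$, then this subalgebra contains $V_-$, contrary to Lemma 3. So $N\cap V_+\neq0$.

Thus $U$ contains eigenvectors of $T$ for both eigenvalues $1$ and $-1$. It follows that $\dim U\ge2$, and hence $U=V_+$. So $T$ acts on $V_+$ as a non-scalar involution. Choose a basis of $V_+$ with $Tx=\varepsilon x$, $Ty=-\varepsilon y$, $Tz=\varepsilon z$, and extend it to a standard basis by Lemma 3. The same argument applied to $-h$ shows that $TV_-\subseteq V_-$. Since $T$ is skew, it acts on the dual basis $x',y',z'$ with the opposite eigenvalues. \eop

We can now prove the main result.

\medskip
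{\bf Theorem 2.} Let $\M$ be the simple non-Lie Malcev algebra over an algebraically closed field $F$ of characteristic other than 2 and 3.
\begin{enumerate}
\item In every standard basis and for all values of the parameters, the tensor $r_0$ of \eqref{r0} satisfies the classical Yang-Baxter equation. So does $r=r_0+\lambda r_1$ for every $\lambda\neq0$, and $(\M,\Delta_r)$ is then a Malcev bialgebra with a semisimple Drinfeld double.
\item Conversely, let $(\M,\Delta)$ be a Malcev bialgebra with a semisimple Drinfeld double. Then, for some $\lambda\ne0$ and some standard basis,
$$\Delta=\lambda\Delta_{r_1},\qquad r_1=\tfrac14h\otimes h+x\otimes x'+y'\otimes y+z\otimes z'.$$
\item The scalar $\lambda$ is determined by $\Delta$ exactly up to sign.
\end{enumerate}

\textsc{Proof.} The first assertion follows from Lemmas 4, 1 and 2 with $\kappa=\lambda/2$, where $\kappa=0$ gives the claim about $r_0$.

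In the second, Lemma 2 gives $\Delta=\Delta_r$ with $\hat r=T+\kappa$ and $\kappa\ne0$. Apply Lemma 6 to $T/\kappa$. In the resulting basis $T=\lambda(\hat r_1-\frac12)$, where $\lambda=2\varepsilon\kappa$. By Lemma 1, $\Delta_r$ depends only on $T$, so $\Delta=\lambda\Delta_{r_1}$.

Finally, $\Delta$ determines $T$ by Lemma 1, and $T$ determines $\kappa^2=\lambda^2/4$ by \eqref{mYB}. The basis $-h,-x',-x,-y',-y,-z',-z$ is also standard, and passing to it changes the sign of $\hat r_1-\frac12$. So both signs of $\lambda$ occur. \eop

{\bf Remark.} In \cite[Theorem 5]{G12} the comultiplication is normalized by a scalar factor, and the conclusion is $\Delta=-\Delta_{r_0+r_1}$. This normalization is $\lambda=-1$ above. Theorem 2 recovers that conclusion with $r_0=0$, and shows that $\lambda^2$ is the only invariant in the semisimple case. Together, Theorems 1 and 2 describe all Malcev bialgebra structures on $\M$.

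\end{document}
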